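\documentclass[12pt]{amsart}
\usepackage{amssymb,bbm,fullpage}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cCb}{\overline{\mathcal{C}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cLim}{\mathcal{L}im}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\unitad}{\unit_{ad}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\modules}{\mbox{-}\mathbf{mod}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{A direct proof of the adelic model theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

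\begin{abstract}
Balchin and Greenlees showed that a finite dimensional Noetherian model
category is the strict homotopy limit of the module categories of a cube of
adelic rings. We give a short proof with no induction on dimension. It rests
on one observation: the localized Koszul object of a prime of dimension $d$
inverts every edge of the cube in direction $d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the adelic model of Balchin and Greenlees
\cite{BG}, which rebuilds a tensor-triangulated category from modules over
localized completed rings. It applies, for instance, to derived categories of
finite dimensional Noetherian rings and to rational torus-equivariant spectra.
We prove their theorem in its original generality, by the argument one would
use for abelian groups.

\subsection{Adelic models}
We begin informally. Let $\cC$ be a stable monoidal model category whose
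homotopy category is rigidly small-generated, with Noetherian Balmer spectrum
of dimension $r$. Products, localizations and completions of the unit give a
ring $\unitad(S)$ for each $S\subseteq\{0,\ldots,r\}$, and these rings form a
cube. The theorem \cite[Theorem 9.3]{BG} says that an object of $\cC$ amounts
to a module over $\unitad(S)$ for each nonempty $S$, these modules being
related by extension of scalars.

The original proof has three stages. An induction on the dimension of a prime,
using an auxiliary cube for each prime, shows that $\unitad$ is a homotopy
pullback. The Cellularization Principle \cite{GScell} then embeds $\cC$ in the
category of diagrams of modules. A second induction, on the dimension of the
support of a diagram, identifies the image. This last stage constructs a right
adjoint $f_d$ to evaluation for each $d$, and uses the support theory of
arbitrary objects to show that the relevant values of $f_d$ come from $\cC$.
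The only other proof we know in all dimensions is that of Balchin, Greenlees,
Pol and Williamson \cite[\S 4]{BGPW}. Its authors describe it as carrying the
argument of \cite{BG} over to $\infty$-categories and to more general assembly
data. Relying on that description, we make our detailed comparisons with
\cite{BG}.

Here we use a single property of the cube. For a prime $\fp$, let
$\kappa_\fp$ be the localization at $\fp$ of a Koszul object for $\fp$. Then
\begin{center}
\emph{tensoring with $\kappa_\fp$ inverts all the edges of $\unitad$ in
direction $\dim\fp$.}
\end{center}
This can be read off from the formula for $\unitad$. Unlike the property of
being a pullback, it passes to the diagrams of modules that we need to
understand. Thus $\kappa_\fp$ sees the homotopy limit of such a diagram as one
of its vertices, and both the unit and the counit of the adjunction can be
checked there.

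The ingredients have precedents. Testing the arithmetic square rationally and
modulo $p$ is classical. The closest argument we know is that of
Antol\'in-Camarena and Barthel \cite[Proposition 3.2]{ACB}, who recover an
object from a chromatic fracture cube by applying the $i$th localization and
taking fibres in direction $i$; we also follow their recursive way of building
a cube. Proving descent by checking the unit and then showing that the right
adjoint detects zero objects is the usual method for squares of
Beauville--Laszlo type \cite[\S 7.4]{SAG}. For Beilinson's adeles on a scheme,
Groechenig \cite{Gro} proves descent for perfect complexes, and Kim \cite{Kim}
proves descent for $K$-theory by an induction over the directions of the cube.
Our contribution is to see that a test at one prime, in one direction, proves
the whole of the theorem of \cite{BG}.

\subsection{Abelian groups}
The method is already visible for the Hasse square
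$$\xymatrix{
\Z\ar[r]\ar[d]&\Q\ar[d]\\
\prod_p\Z_p^\wedge\ar[r]&\Q\otimes\prod_p\Z_p^\wedge .}$$
The derived tensor product with $\Z/p$ inverts both vertical maps, and the
tensor product with $\Q$ inverts both horizontal maps. Since $\Q$ and the
$\Z/p$ together detect zero complexes, the square is a homotopy pullback.

Now let $N\to W\leftarrow V$ be complexes over $\prod_p\Z_p^\wedge$,
$\Q\otimes\prod_p\Z_p^\wedge$ and $\Q$, with both maps extensions of scalars,
and let $P$ be the homotopy pullback. The same two tests give $P/p\simeq N/p$
and $\Q\otimes P\simeq V$. If $P\simeq 0$, then $V$, $W\simeq\Q\otimes N$ and
all the $N/p$ vanish, and hence so does $N$. So the homotopy pullback detects
zero diagrams, and it follows formally that every diagram of this kind comes
from a complex of abelian groups.

\subsection{Outline of paper}
Section \ref{sec:tt} shows that the objects $\kappa_\fp$ detect zero objects,
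and Section \ref{sec:mod} recalls the model categories that occur in the
statement. Section \ref{sec:cube} defines the cube and proves the assertion
about its edges. Section \ref{sec:approx} deduces the equivalence of homotopy
categories, and Section \ref{sec:model} expresses it as a Quillen equivalence
(Theorem \ref{thm:main}). Section \ref{sec:ex} treats some other cubes. No
result of \cite{BG} or \cite{BGPW} is used.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Step}&\textbf{In \cite{BG}}&\textbf{Here}\\ \hline
Detecting zero&support of arbitrary objects&a minimal prime\\ \hline
The unit&induction over auxiliary cubes&the equivalence \eqref{eq:key}\\ \hline
The counit&induction using the functors $f_d$&the equivalence \eqref{eq:key}\\ \hline
\end{tabular}
\medskip
\caption{The two proofs}
\end{table}

\subsection{Notation}
Our notation is that of \cite{BG} where possible. The homotopy category of
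$\cC$ is $\cCb$, its unit is $\unit$, and $[X,Y]$ is a set of maps in a
homotopy category. Primes are Balmer primes, ordered by inclusion. We put
$\Delta^r=\{0,\ldots,r\}$, and abbreviate the subset $\{d\}$ to $d$. Given $E$
in $\cCb$, an object $X$ is \emph{$E$-acyclic} if $E\otimes X\simeq 0$, and a
map is an \emph{$E$-equivalence} if its fibre is $E$-acyclic.

\section{Tensor-triangulated categories}\label{sec:tt}
This section takes place in $\cCb$. We assume that $\cCb$ is rigidly
small-generated: it has a set of small generators, and its small objects are
exactly its rigid objects.

\subsection{Primes, localization and completion}
A \emph{prime} is a proper thick tensor ideal $\fp$ of small objects such that
$a\otimes b\in\fp$ implies $a\in\fp$ or $b\in\fp$. Its \emph{dimension} is the
greatest length $d$ of a chain of primes
$\fp_0\subsetneq\cdots\subsetneq\fp_d=\fp$. We assume that the Balmer spectrum
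is Noetherian and that the dimensions have a finite maximum $r$. We need three
standard facts.
\begin{enumerate}
\item[(T1)] Each prime $\fp$ has a \emph{Koszul object}: a small object $K_\fp$
such that $K_\fp\notin\fq$ if and only if $\fq\subseteq\fp$
\cite[Proposition 2.9, Corollary 2.17]{Bal05}.
\item[(T2)] Every thick tensor ideal of small objects is the intersection of
the primes containing it \cite[Lemma 4.2]{Bal05},
\cite[Proposition 2.4]{Bal07}.
\item[(T3)] There is a localization $L_\fp$ whose kernel is the localizing
subcategory generated by $\fp$, and $L_\fp X\simeq L_\fp\unit\otimes X$
\cite[Theorem 3.3.3]{HPS}.
\end{enumerate}
The \emph{completion} $\Lambda_\fp$ is Bousfield localization with respect to
$K_\fp$ \cite[Theorem 3.3.5]{HPS}, so $X\to\Lambda_\fp X$ is a
$K_\fp$-equivalence. If $\fq\subseteq\fp$, then $K_\fq$ lies in the thick
tensor ideal generated by $K_\fp$, by (T1) and (T2). There is therefore a
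unique map $\Lambda_\fp\unit\to\Lambda_\fq\unit$ under $\unit$.

\begin{lemma}\label{lem:prod}
A product $\prod_{\fq}L_\fq Y_\fq$, indexed by primes none of which is
contained in $\fp$, is $K_\fp$-acyclic.
\end{lemma}
\begin{proof}
Tensoring with the rigid object $K_\fp$ preserves products, and
$K_\fp\otimes L_\fq Y_\fq\simeq L_\fq K_\fp\otimes Y_\fq$ is zero because
$K_\fp\in\fq$.
\end{proof}

\subsection{Detecting zero objects}
Our test objects are
$$\kappa_\fp=K_\fp\otimes L_\fp\unit .$$
Every $K_\fp$-equivalence is a $\kappa_\fp$-equivalence, and so is every
localization map $X\to L_\fp X$. The next lemma is a known consequence of the
local-to-global principle \cite{Ste}, but the minimal prime argument of
commutative algebra proves it directly.

\begin{lemma}\label{lem:detect}
An object which is $\kappa_\fp$-acyclic for every prime $\fp$ is zero.
\end{lemma}
\begin{proof}
Suppose $X\not\simeq0$. The small objects $a$ with $a\otimes X\simeq0$ form a
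proper thick tensor ideal $\fa$. By (T2) some prime contains $\fa$; let $\fp$
be one of least dimension. Since $K_\fp\notin\fp$, we have
$K_\fp\otimes X\not\simeq0$.

No other prime $\fq\supseteq\fa$ is contained in $\fp$, so every such $\fq$
contains $K_\fp$. Hence for $a\in\fp$ the object $a\otimes K_\fp$ lies in all
the primes containing $\fa$, and so in $\fa$. Thus $K_\fp\otimes X$ is
annihilated by $\fp$, and therefore by the fibre of $\unit\to L_\fp\unit$. It
follows that $\kappa_\fp\otimes X\simeq K_\fp\otimes X\not\simeq0$.
\end{proof}

\section{Model categories}\label{sec:mod}
From now on $\cC$ is a finite dimensional Noetherian model category in the
sense of \cite[\S 4]{BG}. We use the following parts of that definition. The
model category $\cC$ is proper, stable and symmetric monoidal, with cofibrant
unit, and $\cCb$ is as in Section \ref{sec:tt}. There are sets $I$ and $J$ of
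generating cofibrations and acyclic cofibrations whose domains and codomains
are cofibrant and \emph{compact}, meaning that maps out of them commute with
colimits of transfinite sequences.

\subsection{Modules over a ring}
Modules over a monoid $A$ in $\cC$ are given the model structure in which weak
equivalences and fibrations are created in $\cC$. This exists if $A$ is
cofibrant in $\cC$, and also if $\cC$ satisfies the monoid axiom
\cite[\S 4]{SS}. By a \emph{ring} we mean any monoid for which it exists.

The homotopy category of $A$-modules is triangulated, and $\cCb$ acts on it by
$(M,X)\mapsto M\otimes X$. The free modules $A\otimes X$, for $X$ the cofibre
of a map in $I$, are small generators \cite[Corollary 7.4.4]{Hov}. Derived
extension of scalars preserves sums and commutes with the action. So does the
forgetful functor: it preserves sums because the generators are small, and it
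commutes with $-\otimes X$ for rigid $X$ by adjunction, and hence for all $X$.

\begin{lemma}\label{lem:base}
Let $A\to B$ be a map of rings, $M$ an $A$-module and $E$ an object of $\cCb$.
\begin{enumerate}
\item[(i)] If $M$ is $E$-acyclic, then so is $B\otimes^L_AM$.
\item[(ii)] If $A\to B$ is an $E$-equivalence, then so is
$M\to B\otimes^L_AM$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we have $(B\otimes^L_AM)\otimes E\simeq B\otimes^L_A(M\otimes E)$.
The modules satisfying (ii) form a localizing subcategory which contains the
free modules.
\end{proof}

\subsection{Modules over a diagram of rings}\label{subsec:diag}
Let $A$ be a diagram of rings indexed by the nonempty subsets of $\Delta^r$.
We extend it to a cube by putting $A(\emptyset)=\unit$. An \emph{$A$-module}
$M$ consists of an $A(S)$-module $M(S)$ for each nonempty $S$, with compatible
$A(S)$-linear maps $M(S)\to M(T)$ for $S\subseteq T$. It is \emph{cocartesian}
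if all the derived base change maps
$$A(T)\otimes^L_{A(S)}M(S)\lra M(T)$$
are equivalences.

The category of $A$-modules has a diagram-injective model structure
$\cL(A\modules)$ \cite[Theorem 3.1]{GSdiag}. Its weak equivalences and
cofibrations are objectwise, and $M\to N$ is a fibration when each map
$$M(S)\lra N(S)\times_{\lim_{T\supsetneq S}N(T)}\lim_{T\supsetneq S}M(T)$$
is a fibration. By adjunction, the fibrations are the maps with the right
lifting property for the following set $J_A$ of acyclic cofibrations. For each
nonempty $S$ and each $X\to Y$ in $J$, take the map which is
$A(S)\otimes X\to A(S)\otimes Y$ at $S$, the identity of $A(T)\otimes Y$ at
$T\supsetneq S$, and the identity of $0$ elsewhere.

Fibrations are in particular objectwise fibrations, so $\cL(A\modules)$ is
right proper and stable. There is a Quillen adjunction
$$F=A\otimes-\;:\;\cC\rightleftarrows\cL(A\modules)\;:\;\lim=G.$$
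The derived functor of $G$ is the homotopy limit of the underlying diagram.
The derived functor of $F$ lands in the cocartesian modules, which form a
triangulated subcategory.

\begin{defn}[\cite{Bar,Ber}]
The \emph{strict homotopy limit} $\cLim(A\modules)$, if it exists, is the right
Bousfield localization of $\cL(A\modules)$ at the cocartesian modules. It has
the same fibrations, and $f$ is a weak equivalence when $[M,f]$ is bijective
for all cocartesian $M$. The \emph{cocartesian skeleton} consists of the
cocartesian modules which are objectwise fibrant and cofibrant.
\end{defn}

\section{The adelic cube}\label{sec:cube}
We describe the cube of \cite[\S 7]{BG} in a form which displays its edges.
The first two subsections take place in $\cCb$.

\subsection{Objects and morphisms}
Adjoin a greatest element $\infty$ to the poset of primes, and put
$\Lambda_\infty\unit=\unit$. A \emph{coefficient system} is a contravariant
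functor $B$ from this poset to $\cCb$. For $d\in\Delta^r$, define a new
coefficient system by
$$(T_dB)(x)=\prod_{\fq\subseteq x,\ \dim\fq=d}L_\fq B(\fq),$$
with the projections as structure maps. There is a map
$\eta_d\colon B\to T_dB$, natural in $B$, with components
$B(x)\to B(\fq)\to L_\fq B(\fq)$.

\begin{defn}\label{def:cube}
Let $B_\emptyset(x)=\Lambda_x\unit$, and for $S=(d_0>\cdots>d_s)$ let
$B_S=T_{d_0}\cdots T_{d_s}B_\emptyset$. These form a commutative cube, whose
face indexed by subsets of $\{0,\ldots,d\}$ is obtained by applying $\eta_d$ to
the face indexed by subsets of $\{0,\ldots,d-1\}$. The \emph{adelic cube} is
$\unitad(S)=B_S(\infty)$. Thus $\unitad(\emptyset)=\unit$ and
$$\unitad(d_0>\cdots>d_s)=
\prod_{\dim\fp_0=d_0}L_{\fp_0}
\prod_{\substack{\fp_1\subset\fp_0\\ \dim\fp_1=d_1}}L_{\fp_1}\cdots
\prod_{\substack{\fp_s\subset\fp_{s-1}\\ \dim\fp_s=d_s}}
L_{\fp_s}\Lambda_{\fp_s}\unit .$$
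A \emph{realization} of the adelic cube is a diagram of rings in $\cC$ whose
underlying cube in $\cCb$ is isomorphic to $\unitad$.
\end{defn}

\subsection{The edges in one direction}
The next lemma is all that we shall need to know about the cube.

\begin{lemma}\label{lem:edge}
Let $\fp$ be a prime of dimension $d$. For every
$S\subseteq\Delta^r\setminus d$, including the empty set, the edge
$\unitad(S)\to\unitad(S\cup d)$ is a $\kappa_\fp$-equivalence.
\end{lemma}
\begin{proof}
If $S$ has an element greater than $d$, both ends of the edge are products
$\prod_\fq L_\fq Y_\fq$ over primes of dimension greater than $d$. Both are
$K_\fp$-acyclic by Lemma \ref{lem:prod}.

Otherwise the edge is $\eta_d$, and it lies in a commutative square
$$\xymatrix{
B_S(\infty)\ar[r]^-{\eta_d}\ar[d]&\prod_{\dim\fq=d}L_\fq B_S(\fq)\ar[d]\\
B_S(\fp)\ar[r]&L_\fp B_S(\fp).}$$
The right hand map discards factors indexed by primes not contained in $\fp$,
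so it is a $K_\fp$-equivalence by Lemma \ref{lem:prod}. The same applies to the
left hand map if $S\neq\emptyset$. If $S=\emptyset$, the left hand map is the
$K_\fp$-equivalence $\unit\to\Lambda_\fp\unit$. The bottom map is localization
at $\fp$. So three sides of the square are $\kappa_\fp$-equivalences, and hence
so is the fourth.
\end{proof}

\subsection{Realizing the cube by rings}\label{subsec:real}
The statement of the adelic model theorem presupposes a realization, and our
proof applies to every one. For completeness we construct one by the usual
small object arguments. The proof of the theorem does not use this subsection.

Let $N$ be a set of cofibrant objects, closed up to equivalence under shifts,
which generates the $E$-acyclic objects as a localizing subcategory. Choose
functorial cofibrations $n\to Cn$ with $Cn\simeq0$. Run the small object
argument in monoids, using the free monoid maps on $J$ and on the maps
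$n\to Cn$ for $n\in N$. This is possible because cofibrant objects are retracts
of cell complexes built from compact objects. We obtain a natural map
$A\to R_NA$ with $R_NA$ fibrant and $[n,R_NA]=0$ for $n\in N$, so that $R_NA$
is $E$-local.

By \cite[proof of Lemma 6.2]{SS}, attaching the free monoid map on $j$ to a
monoid $A'$ is, in $\cC$, a countable composite of pushouts of the maps
$(A')^{\otimes(k+1)}\otimes j^{\square k}$ for $k\geq1$, where $\square$ is the
pushout-product. If $A$ is cofibrant in $\cC$, all the maps of this form which
occur are cofibrations with $E$-acyclic cofibre. In that case $A\to R_NA$ is
the $E$-localization. Attaching the free monoid maps on $I$ to $\unit$ gives in
the same way a natural weak equivalence of monoids $QA\to A$ with $QA$
cofibrant in $\cC$.

To obtain $L_\fq$, take $N$ to be a skeleton of $\fq$. The $K_\fp$-acyclic
objects are the local objects for the finite localization away from the ideal
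generated by $K_\fp$. They are therefore generated by a set $N_\fp$, consisting
of the localizations of the small objects. Replace $N_\fp$ by the union of the
$N_\fq$ for $\fq\supseteq\fp$, and put $N_\infty=\emptyset$, so that $N_x$
grows as $x$ decreases. If all the small object arguments have the same length,
then $x\mapsto R_{N_x}\unit$ is a strict diagram of monoids lifting
$B_\emptyset$.

Now follow Definition \ref{def:cube}, applying $Q$ to the face already built
before each use of $\eta_d$. The products are products of fibrant objects, so
they represent products in $\cCb$. Evaluating at $\infty$ and applying $Q$ once
more gives a realization.

\section{The adelic approximation theorem}\label{sec:approx}
From now on $\unitad$ denotes any realization of the adelic cube. All functors
in this section are derived.

\subsection{Statement of result}
We reconstruct objects and modules together. The case $X=\unit$ of part (i) is
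the Adelic Approximation Theorem \cite[Theorem 8.1]{BG}.

\begin{thm}\label{thm:approx}\leavevmode
\begin{enumerate}
\item[(i)] For every $X$ in $\cCb$, the unit $X\to\holim(\unitad\otimes X)$ is
an equivalence.
\item[(ii)] For every cocartesian $\unitad$-module $M$, the counit
$\unitad\otimes\holim M\to M$ is an equivalence.
\end{enumerate}
\end{thm}

\subsection{Reduction to one vertex}
Both parts come from computing the homotopy limit at one prime.

\begin{proof}[Proof of Theorem \ref{thm:approx}]
Let $\fp$ be a prime of dimension $d$, and let $M$ be cocartesian. Throughout,
$S$ runs over the nonempty subsets of $\Delta^r\setminus d$. By Lemmas
\ref{lem:edge} and \ref{lem:base}(ii),
\begin{equation}\label{eq:edge}
M(S)\lra M(S\cup d)\quad\text{is a $\kappa_\fp$-equivalence.}
\end{equation}
Splitting the punctured cube in direction $d$ gives the usual homotopy pullback
square
$$\xymatrix{
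\holim M\ar[r]\ar[d]&M(d)\ar[d]\\
\holim_S M(S)\ar[r]&\holim_S M(S\cup d).}$$
The bottom map is a finite homotopy limit of $\kappa_\fp$-equivalences, so it
is a $\kappa_\fp$-equivalence. The top map has the same fibre. Hence
\begin{equation}\label{eq:key}
\holim M\lra M(d)\quad\text{is a $\kappa_\fp$-equivalence.}
\end{equation}

(i) The composite $X\to\holim(\unitad\otimes X)\to\unitad(d)\otimes X$ is a
$\kappa_\fp$-equivalence, by Lemma \ref{lem:edge} for the empty set. By
\eqref{eq:key} the unit is therefore a $\kappa_\fp$-equivalence. This holds for
all $\fp$, so the unit is an equivalence by Lemma \ref{lem:detect}.

(ii) The cofibre $N$ of the counit is cocartesian, and $\holim N\simeq0$ by (i)
and the triangle identity. By \eqref{eq:key}, $N(d)$ is $\kappa_\fp$-acyclic.
Then so is each $N(S\cup d)$, by Lemma \ref{lem:base}(i), and so is each
$N(S)$, by \eqref{eq:edge}. Thus every vertex of $N$ is $\kappa_\fp$-acyclic.
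This holds for all $\fp$, so $N\simeq0$ by Lemma \ref{lem:detect}.
\end{proof}

\section{The adelic model}\label{sec:model}
It remains to put Theorem \ref{thm:approx} into the language of model
categories. This is formal. Since $\cC$ need not be combinatorial, we include
the existence of the strict homotopy limit, using the generating cofibrations
familiar from cellularization \cite[Chapter 5]{Hir}.

\begin{thm}[The Adelic Model]\label{thm:main}
Let $\cC$ be a finite dimensional Noetherian model category. The strict
homotopy limit of the adelic module categories exists, and
$$\unitad\otimes-\;:\;\cC\rightleftarrows\cLim(\unitad\modules)\;:\;\lim$$
is a Quillen equivalence. The cofibrant objects of the strict homotopy limit
are the objectwise cofibrant cocartesian modules, so every object is equivalent
to one in the cocartesian skeleton. If $\unitad$ is a diagram of commutative
rings, the Quillen equivalence is symmetric monoidal.
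\end{thm}

\begin{proof}
Write $\cL$ and $\cLim$ for the two model structures on $A$-modules, where
$A=\unitad$, and let $F$, $G$ and $J_A$ be as in Subsection \ref{subsec:diag}.
By Theorem \ref{thm:approx}(ii), the cocartesian modules are exactly those
equivalent to $FX$ for some cofibrant $X$. By adjunction, the class $W$ of weak
equivalences required for $\cLim$ consists of the maps inverted by $\holim$.

\emph{Existence.} Let $f$ be a fibration of $\cL$ with fibre $Z$. Then $Gf$ is
a fibration with fibre $GZ\simeq\holim Z$. Both $\cL$ and $\cC$ are right
proper and stable, so
$$f\in W\iff GZ\simeq0\iff Gf\text{ is an acyclic fibration}.$$
Thus the fibrations in $W$ are exactly the maps with the right lifting property
for $I_A=J_A\cup FI$. Relative $J_A$-cell complexes lie in $W$, which is closed
under retracts and has the two-out-of-three property. The domains of $I_A$ are
compact, since they corepresent finite limits of functors $M\mapsto\cC(X,M(S))$
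with $X$ compact. These are the hypotheses of the recognition theorem
\cite[Theorem 2.1.19]{Hov}. So $I_A$ and $J_A$ generate a model structure with
weak equivalences $W$ and the fibrations of $\cL$. This is $\cLim$.

\emph{The equivalence.} The functor $F\colon\cC\to\cLim$ is left Quillen,
because $FI\subseteq I_A$ and the fibrations are unchanged. Its right adjoint
reflects weak equivalences between fibrant objects, by the description of $W$,
and the derived unit is an equivalence, by Theorem \ref{thm:approx}(i). Hence
the adjunction is a Quillen equivalence \cite[Corollary 1.3.16]{Hov}.

\emph{Cofibrant objects.} The identity $\cLim\to\cL$ is left Quillen. A
cofibrant object of $\cLim$ is equivalent there to $FX$ for some cofibrant $X$.
In $\cL$ it is therefore cofibrant and equivalent to $FX$, and so it is
cocartesian. Conversely, let $M$ be objectwise cofibrant and cocartesian, and
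let $M'\to M$ be an acyclic fibration in $\cLim$ with $M'$ cofibrant. Both ends
are cocartesian, so this is an acyclic fibration in $\cL$ by Theorem
\ref{thm:approx}(ii). Hence $M$ is a retract of $M'$.

\emph{Monoidal structure.} For commutative rings, the objectwise tensor product
makes $\cL$ a symmetric monoidal model category and $F$ a strong symmetric
monoidal functor. The pushout-product axiom for $\cLim$ may be checked on
generators \cite[Corollary 4.2.5]{Hov}. For $i,i'\in I$, the map
$Fi\mathbin{\square}Fi'=F(i\mathbin{\square}i')$ is a cofibration. The
pushout-product of a map in $I_A$ with a map in $J_A$ is an acyclic cofibration
of $\cL$, and hence of $\cLim$. Finally, the unit $F\unit$ is cofibrant.
\end{proof}

\section{Examples}\label{sec:ex}
Sections \ref{sec:approx} and \ref{sec:model} used nothing about $\unitad$
except Lemma \ref{lem:edge}. Both theorems therefore hold for every cube of
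rings satisfying that lemma. We give two further cubes, and then pass to
$\infty$-categories.

\subsection{The Beilinson--Parshin cube}
This cube \cite[Theorem 8.4, Remark 9.4]{BG} is obtained by using
$\Lambda_\fq L_\fq$ for $L_\fq$ in the definition of $T_d$, and the constant
system $\unit$ for $B_\emptyset$. Completion has the form
$\Hom(\Gamma_\fq\unit,-)$ \cite[Theorem 3.3.5]{HPS}, so it commutes with
$K_\fp\otimes-$ and Lemma \ref{lem:prod} remains true. Also
$Y\to L_\fp Y\to\Lambda_\fp L_\fp Y$ is a composite of
$\kappa_\fp$-equivalences. The proof of Lemma \ref{lem:edge} now applies, and
we obtain the Beilinson--Parshin model.

\subsection{Products over all primes}
In \cite[\S 4]{BGPW} each product runs over all the primes of the given
dimension, with no containment condition. Lemma \ref{lem:edge} holds for any
cube of rings with these vertices, provided that the edges which adjoin a new
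greatest element $d$ are the canonical maps. The proof is the same, except that
the left hand map of the square is now the identity when $S\neq\emptyset$.

\begin{remark}
The indexing by chains in \cite{BG} is described in \cite[\S 4]{BGPW} as an
error, with reducible spectra of dimension one given as an example. For the
cube of Definition \ref{def:cube}, Theorem \ref{thm:main} shows that no change
is needed. In dimension one the two squares in fact agree. Their terminal
vertices differ by the factors
$$L_\fg\prod_{\fm\not\subseteq\fg,\ \dim\fm=0}L_\fm\Lambda_\fm\unit,
\qquad\dim\fg=1.$$
Such a factor is $K_\fg$-acyclic by Lemma \ref{lem:prod} and (T3). It is
$K_\fp$-acyclic for $\fp\neq\fg$ because then $\fg\not\subseteq\fp$. So it is
zero by Lemma \ref{lem:detect}.
\end{remark}

\subsection{Stable $\infty$-categories}
Let $\cC$ be a presentably symmetric monoidal stable $\infty$-category whose
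homotopy category is as in Section \ref{sec:tt}. The localizations $L_\fq$ and
$\Lambda_\fq$ are compatible with the tensor product, so they act on
commutative algebras \cite[Proposition 2.2.1.9]{HA}. For $\fq\subseteq\fp$ the
space of algebra maps $\Lambda_\fp\unit\to\Lambda_\fq\unit$ is contractible.
Definition \ref{def:cube} thus gives a cube of commutative algebras directly.
The limit of their module categories is the $\infty$-category of cocartesian
modules, and the proof of Theorem \ref{thm:approx} shows that the symmetric
monoidal functor
$$\cC\lra\lim_{\emptyset\neq S\subseteq\Delta^r}\mathrm{Mod}_{\unitad(S)}(\cC)$$
is an equivalence. In this setting Subsection \ref{subsec:real} and Section
\ref{sec:model} are not needed.

\begin{thebibliography}{99}

\bibitem{ACB} O. Antol\'in-Camarena and T. Barthel, \emph{Chromatic fracture
cubes}, arXiv:1410.7271.

\bibitem{BG} S. Balchin and J.P.C. Greenlees, \emph{Adelic models of
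tensor-triangulated categories}, Adv. Math. 375 (2020), 107339;
arXiv:1903.02669.

\bibitem{BGPW} S. Balchin, J.P.C. Greenlees, L. Pol and J. Williamson,
\emph{Torsion models for tensor-triangulated categories}, arXiv:2501.05180.

\bibitem{Bal05} P. Balmer, \emph{The spectrum of prime ideals in tensor
triangulated categories}, J. Reine Angew. Math. 588 (2005), 149--168.

\bibitem{Bal07} P. Balmer, \emph{Supports and filtrations in algebraic geometry
and modular representation theory}, Amer. J. Math. 129 (2007), 1227--1250.

\bibitem{Bar} C. Barwick, \emph{On left and right model categories and left and
right Bousfield localizations}, Homology Homotopy Appl. 12 (2010), 245--320.

\bibitem{Ber} J.E. Bergner, \emph{Homotopy limits of model categories and more
general homotopy theories}, Bull. Lond. Math. Soc. 44 (2012), 311--322.

\bibitem{GScell} J.P.C. Greenlees and B. Shipley, \emph{The cellularization
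principle for Quillen adjunctions}, Homology Homotopy Appl. 15 (2013),
173--184.

\bibitem{GSdiag} J.P.C. Greenlees and B. Shipley, \emph{Homotopy theory of
modules over diagrams of rings}, Proc. Amer. Math. Soc. Ser. B 1 (2014),
89--104.

\bibitem{Gro} M. Groechenig, \emph{Adelic descent theory}, Compos. Math. 153
(2017), 1706--1746.

\bibitem{Hir} P.S. Hirschhorn, \emph{Model categories and their localizations},
Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Hov} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63,
Amer. Math. Soc., 1999.

\bibitem{HPS} M. Hovey, J.H. Palmieri and N.P. Strickland, \emph{Axiomatic
stable homotopy theory}, Mem. Amer. Math. Soc. 128 (1997), no. 610.

\bibitem{Kim} H. Kim, \emph{Adelic descent for K-theory}, arXiv:2111.07202.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.

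\bibitem{SS} S. Schwede and B. Shipley, \emph{Algebras and modules in monoidal
model categories}, Proc. London Math. Soc. 80 (2000), 491--511.

\bibitem{Ste} G. Stevenson, \emph{Support theory via actions of tensor
triangulated categories}, J. Reine Angew. Math. 681 (2013), 219--254.

\end{thebibliography}
\end{document}
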